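\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist{itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\bi}{\mathbf i}
\newcommand{\eps}{\varepsilon}

\title{Exact $\ell$-Degree Thresholds for Matchings in\\ $k$-Partite $k$-Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han, Lu, Wang and Yuan recently found the minimum vertex degree that forces a perfect matching in a large balanced $k$-partite $k$-graph. We find the exact minimum $\ell$-degree threshold for every $1\le\ell\le k-2$, both for perfect matchings and for matchings of every smaller size. The case $\ell=k-1$ was known. In contrast to the non-partite setting, space and parity barriers do not always give the perfect matching threshold. For large class size $n$, they fail precisely when $(1-1/k)^{k-\ell}<1/2$ and $n$ is congruent to one of $2,\ldots,\ell$ modulo $k$. The threshold then contains an additional polynomial term, given by a finite optimization problem. We determine the degree of this term and evaluate it for at least half of these residues, as well as for $\ell=2$. In general, its evaluation contains the higher diversity problem for intersecting families.
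\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ is a family $E(H)$ of $k$-element subsets, called edges, of a vertex set $V(H)$. We write $\nu(H)$ for the largest size of a \emph{matching}, that is, of a set of disjoint edges. A matching is \emph{perfect} if it leaves no vertex uncovered. The \emph{degree} $d_H(S)$ of a vertex set $S$ counts the edges that contain $S$.

How large must the degrees of all $\ell$-sets be to force a perfect matching? For $k$-graphs on $N$ vertices, H\`an, Person and Schacht~\cite{HPS} predicted the asymptotic answer
\[
 \max\left\{\frac12,\ 1-\left(1-\frac1k\right)^{k-\ell}\right\}\binom{N-\ell}{k-\ell},
\]
where the two terms come from \emph{parity barriers} and \emph{space barriers}. The exact threshold was obtained by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} for $\ell=k-1$, and by Treglown and Zhao~\cite{TZ} for $\ell\ge k/2$. Alon et al.~\cite{Alon} linked the problem to tail bounds for sums of independent random variables. After the recent proof of Feige's conjecture (see~\cite{MS} for an exposition), Han, Lu, Wang and Yuan~\cite{HLWY1} completed the exact solution: for all $k,\ell$ and large $N$, one of the two barriers is extremal.

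\subsection{Matchings in $k$-partite $k$-graphs}

Let $V_1,\ldots,V_k$ be disjoint \emph{classes}, with union $V$. A subset of $V$ is \emph{legal} if no two of its vertices lie in the same class, and \emph{balanced} if it has equally many vertices in all classes. An \emph{$n$-balanced $k$-graph} is a $k$-graph on classes of size $n$ all of whose edges are legal. For such a $k$-graph, $\delta_\ell(H)$ is the smallest degree of a legal $\ell$-set, and a \emph{non-edge} is a legal $k$-set that is not an edge. Let $m'_\ell(k,n)$ be the smallest integer $d$ for which $\delta_\ell(H)\ge d$ forces a perfect matching.

Exact values of $m'_\ell(k,n)$, for large $n$, are known at the two ends of the range of $\ell$. For $\ell=k-1$, Aharoni, Georgakopoulos and Spr\"ussel~\cite{AGS} proved the upper bound $n/2+1$, and Lu, Wang and Yu~\cite{LWYu} found the exact value. Smaller matchings under this condition are treated in~\cite{HZZ}. For $\ell=1$, the threshold is due to Lo and Markstr\"om~\cite{LM} when $k=3$, to Lu, Wang and Yuan~\cite{LWY} when $k=4$, and to Han, Lu, Wang and Yuan~\cite{HLWY} when $k\ge5$. Between the two ends, Pikhurko~\cite{Pik} showed that $m'_\ell(k,n)\sim n^{k-\ell}/2$ for $\ell\ge k/2$. We are not aware of an earlier exact result with $2\le\ell\le k-2$.

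In this paper we treat all $1\le \ell\le k-2$ and all matching sizes. Such $k$ and $\ell$ are fixed throughout, and we put
\[
 r:=k-\ell,\qquad \sigma:=1-(1-1/k)^r,
\]
\[
 f(n,m):=\max\{\delta_\ell(H): H\text{ is an $n$-balanced $k$-graph with }\nu(H)\le m\}.
\]
Thus $m'_\ell(k,n)=f(n,n-1)+1$. Since $k\ge3$ is coprime to $k-1$, we have $\sigma\ne1/2$. Since $\sigma\le r/k$, the inequality $\sigma>1/2$ implies $k\ge2\ell+1$.

\subsection{Extremal constructions and main results}

Given $0\le m\le n-1$, we always write
\begin{equation}\label{eq:qsu}
 m=qk+s\quad\text{with }0\le s\le k-1,\qquad u:=n-q.
\end{equation}
Three constructions are relevant.

\smallskip\noindent\emph{Space barriers.}
Choose a set $W$ with $a_i$ vertices in $V_i$, where $\sum_i a_i=m$, and take as edges all legal $k$-sets that meet $W$. The matching number is at most $m$. If $a_1\le\cdots\le a_k$, then the minimum $\ell$-degree is $n^r-\prod_{i\le r}(n-a_i)$. As in~\cite{LM,LWY}, we write $H_k(n;m)$ for the barrier in which the $a_i$ differ by at most one. We write $H'_k(n;m)$ for the barrier in which as many $a_i$ as possible equal $\lceil m/k\rceil$ and at most one other $a_i$ is nonzero. Put $d(n,m):=\delta_\ell(H'_k(n;m))$. If $s\ge1$ and $q\ge k$, then
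\begin{equation}\label{eq:d}
 d(n,m)=n^r-(u-1)^{r-1}(u-1+k-s).
\end{equation}

\smallskip\noindent\emph{Parity barriers.}
Choose $D\subseteq V$ of odd size, and take all legal $k$-sets with an even number of vertices in $D$. There is no perfect matching.

\smallskip\noindent\emph{Extensions.}
Given a $u$-balanced $k$-graph $F$, add $q$ new vertices to each class, together with all legal $k$-sets that contain a new vertex. The resulting $n$-balanced $k$-graph $F^{+q}$ satisfies
\begin{equation}\label{eq:ext}
 \nu(F^{+q})\le qk+\nu(F),\qquad \delta_\ell(F^{+q})=n^r-u^r+\delta_\ell(F).
\end{equation}
We use this with $\nu(F)\le s$. The case $\ell=s=1$ appears in~\cite{LM}. In Section~\ref{sec:bounded} we define, by the finite formula~\eqref{eq:phi}, a polynomial $\phi_s$ that depends only on $k,\ell,s$, and we show that $f(u,s)=\phi_s(u)$ for large $u$. In particular, $\phi_0=0$.

\begin{theorem}\label{thm:main}
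Let $1\le\ell\le k-2$ and let $n$ be sufficiently large. Define $q,s,u$ by~\eqref{eq:qsu} with $m=n-1$. Then
\[
 m'_\ell(k,n)=1+
 \begin{cases}
  \lfloor n^r/2\rfloor, & \sigma<1/2,\\[2pt]
  n^r-(u-1)^{r-1}(u-1+k-s), & \sigma>1/2\text{ and }s\ge\ell,\\[2pt]
  n^r-u^r+\phi_s(u), & \sigma>1/2\text{ and }s<\ell.
 \end{cases}
\]
\end{theorem}

The case $\ell=1$ is the theorem of~\cite{LM,LWY,HLWY}. For smaller matchings, parity plays no role.

\begin{theorem}\label{thm:all}
Let $1\le\ell\le k-2$ and $n\ge n_0(k)$. Suppose that $0\le m\le n-2$, or that $m=n-1$ and $\sigma>1/2$. Then
\[
 f(n,m)=
 \begin{cases}
  n^r-u^r+\phi_s(u), & s<\ell,\\
  \max\{n^r-u^r+\phi_s(u),\ d(n,m)\}, & s=\ell,\\
  d(n,m), & s>\ell.
 \end{cases}
\]
\end{theorem}

The next theorem describes $\phi_s$. For a family $\cT$ of sets, $\cT-X$ denotes the family of members disjoint from $X$. Let $\mu_\ell$ be the maximum of $\min_{|X|\le\ell}|\cT-X|$ over all intersecting $(\ell+1)$-graphs $\cT$. This is the maximum \emph{$\ell$-diversity} studied by Frankl and Wang~\cite{FW}, who denote it by $m_\ell(\ell+1)$ and prove that $\mu_2=2$ and $\mu_3=3$.

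\begin{theorem}\label{thm:phi}
Let $k\ge2\ell+1$ and $1\le s\le\ell$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The polynomial $\phi_s$ has degree $r-1-\lfloor\ell/s\rfloor$ and a positive leading coefficient.
\item If $s>\ell/2$, then $\phi_s(u)=u^r-u^{r-p}(u-1)^{p-1}(u-1+p)$, where $p=2s+1-\ell$.
\item If $\ell=2$, then $\phi_1(u)=2u-1$ for $k=6$, and $\phi_1(u)=2u^{k-5}-u^{k-7}$ for $k\ge7$.
\item If $k$ is large in terms of $\ell$, then the leading coefficient of $\phi_1$ is $\mu_\ell$.
\end{enumerate}
\end{theorem}

It follows that the partite analogue of the theorem in~\cite{HLWY1} is true asymptotically, but false as an exact statement.

\begin{corollary}\label{cor:barriers}
Let $n$ be sufficiently large. If $\sigma>1/2$ and $n\equiv i\pmod k$ for some $2\le i\le\ell$, then every space barrier with $m=n-1$ and every parity barrier has minimum $\ell$-degree less than $m'_\ell(k,n)-1$. In all other cases, one of these barriers attains $m'_\ell(k,n)-1$.
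\end{corollary}

For example, if $n\equiv2\pmod6$ and $u=(5n+2)/6$, then $m'_2(6,n)=n^4-u^4+2u$, whereas the two barriers give only the lower bound $n^4-u^4+1$.

Theorems~\ref{thm:main} and~\ref{thm:phi} give $m'_\ell(k,n)$ in closed form except when $\sigma>1/2$, $\ell\ge3$ and $1\le s\le\ell/2$, which first happens for $(k,\ell)=(9,3)$. In those cases we have the finite formula~\eqref{eq:phi} but no closed form. By Theorem~\ref{thm:phi}(iv), a closed form would determine every $\mu_\ell$, and to our knowledge that problem is open. For $k=3$, Theorems~\ref{thm:all} and~\ref{thm:phi}(ii) give a positive answer, for large $n$, to the question of Lo and Markstr\"om~\cite{LM} on matchings of arbitrary size.

The proof follows the stability method of~\cite{RRS}. We call an $n$-balanced $k$-graph \emph{$\xi$-close} (to the space barrier) if there are sets $U_i\subseteq V_i$ with $|U_i|\ge(1-1/k-\xi)n$ whose union spans at most $\xi n^k$ edges. As in~\cite{HLWY}, almost perfect matchings in the non-close case come from the tail inequality of Cao, Liu and Zhang~\cite{CLZ}. The other two ingredients of~\cite{HLWY} are not available here: the absorbing lemma of~\cite{LM} needs density above $1/2$, and the close-case theorem of~\cite{LWY} concerns $\ell=1$. We replace the first by showing that divisibility is controlled by an abelian group of order at most $\ell$. We replace the second by a structure theorem for every $\ell$ and $m$.

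\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:almost} provides almost perfect matchings. Sections~\ref{sec:nonclose} and~\ref{sec:close} deal with the non-close and close cases. Theorem~\ref{thm:phi} is proved in Section~\ref{sec:bounded}, and the remaining results are deduced in Section~\ref{sec:completion}.

\section{Almost perfect matchings}\label{sec:almost}

A \emph{fractional matching} assigns nonnegative weights to edges so that every vertex has load at most $1$. A \emph{fractional cover} assigns weights in $[0,1]$ to vertices so that every edge has weight at least $1$. By duality, the maximum total weight $\nu^*$ of the former equals the minimum total weight of the latter. For any function $g$ on vertices we write $g(S)=\sum_{v\in S}g(v)$.

This section proves the following theorem.

\begin{theorem}\label{thm:almost}
For every $\xi>0$ there is $\gamma>0$ such that for every $\eta\in(0,1)$ there is $\eps>0$ for which the following holds when $n$ is large. Let $H$ be an $n$-balanced $k$-graph that is not $\xi$-close and has $\delta_\ell(H)\ge(\sigma-\gamma)n^r$. If $H^-$ is obtained from $H$ by deleting at most $\eps n^k$ edges, then $\nu(H^-)\ge(1-\eta)n$.
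\end{theorem}

We deduce it from a probabilistic lemma, which is proved in Section~\ref{subsec:prob}.

\begin{lemma}\label{lem:prob}
For every $\xi>0$ there is $\gamma>0$ with the following property. Let $Z_1,\ldots,Z_k$ be independent $[0,1]$-valued random variables with $\sum_i\E Z_i\le1$. If $\Pp(\sum_{j\in J}Z_j\ge1)\ge\sigma-2\gamma$ for every $r$-set $J\subseteq[k]$, then $\Pp(Z_i<1/k)\ge1-1/k-\xi$ for every $i$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:almost}}

Take $\gamma\le\xi$ from Lemma~\ref{lem:prob}, and let $\eps\ll\gamma,\eta,1/k$. Apply the weak regularity lemma~\cite{Chung} to $H^-$. It divides every class into $t$ clusters of a common size $h$ and at most $\eps n$ leftover vertices, with $t$ bounded in terms of $\eps$ and $k$, so that all but $\eps t^k$ of the legal $k$-tuples of clusters are \emph{regular}. This means that passing to subsets of size at least $\eps h$ changes the edge density by at most $\eps$. Let $R$ be the $t$-balanced $k$-graph of regular tuples of density at least $2\eps$. All but $(k+4)\eps n^k$ edges of $H$ lie in tuples of $R$.

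Let $w$ be a maximum fractional matching of $R$. We can greedily build a matching of $H^-$ with $\lfloor(1-\eps)w(e)h\rfloor$ edges inside each tuple $e\in E(R)$, because every cluster retains at least $\eps h$ unused vertices throughout. Hence $\nu(H^-)\ge(1-\eps)h\nu^*(R)-t^k$.

Suppose that $\nu(H^-)<(1-\eta)n$. Then $\nu^*(R)\le(1-\eta/2)t$, so at least $\eta t/2$ clusters of each class have load less than $1$. By complementary slackness, a minimum fractional cover $g$ of $R$ vanishes on these clusters. Give each vertex of $H$ the weight of its cluster, and give leftover vertices weight $0$. Then $g(V)\le n$, and each class has at least $\eta n/4$ vertices of weight $0$. Call an edge $e$ of $H$ \emph{light} if $g(e)<1$. There are at most $(k+4)\eps n^k\le\gamma(\eta/4)^\ell n^k$ light edges.

Let $Z_i$ be the weight of a uniformly random vertex of $V_i$, chosen independently. Fix an $r$-set $J$. By averaging, some legal $\ell$-set of weight $0$ in the classes outside $J$ lies in at most $\gamma n^r$ light edges. Its remaining edges show that $\Pp(\sum_{j\in J}Z_j\ge1)\ge\sigma-2\gamma$. By Lemma~\ref{lem:prob}, each set $U_i=\{v\in V_i:g(v)<1/k\}$ has size at least $(1-1/k-\xi)n$. Every edge in their union is light, so $H$ is $\xi$-close, a contradiction. \qed

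\subsection{Proof of Lemma~\ref{lem:prob}}\label{subsec:prob}

We need the following result.

\begin{theorem}[Cao, Liu and Zhang {\cite[Theorem~2.5]{CLZ}}]\label{thm:clz}
Let $T\ge r+1$, and let $Y_1,\ldots,Y_r$ be independent nonnegative random variables of mean at most $1$. Then $\Pp(\sum_jY_j\ge T)\le1-(1-1/T)^r$. Equality holds exactly when every $Y_j$ equals $T$ with probability $1/T$ and equals $0$ otherwise.
\end{theorem}

The normalization and the compactness argument below are adapted from~\cite{CLZ,HLWY}. Suppose that the lemma fails for some $\xi$ and a sequence $\gamma\to0$. Along a subsequence, the conclusion fails at the same index $i_0$ and all $k$ laws converge weakly. Let $Z_1,\ldots,Z_k$ be independent variables with the limiting laws. Then $\sum_i\E Z_i\le1$, and the Portmanteau theorem gives
\[
 \Pp\Bigl(\sum_{j\in J}Z_j\ge1\Bigr)\ge\sigma\ \text{ for every $r$-set $J$},\qquad \Pp(Z_{i_0}<1/k)\le1-1/k-\xi.
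\]
Let $J$ index $r$ variables with the smallest means, and let $A$ and $M$ be the sum and the maximum of these means. Then $M>0$ and $A+\ell M\le1$. For $j\in J$ put $Y_j=1+(Z_j-\E Z_j)/M$, and put $T=r+(1-A)/M\ge k$. The $Y_j$ are nonnegative with mean $1$, and $\sum_JY_j\ge T$ is equivalent to $\sum_JZ_j\ge1$. Hence $T=k$, and equality holds in Theorem~\ref{thm:clz}.

Now $Y_j$ takes the value $0$, while $Y_j\ge1-\E Z_j/M\ge0$. So $\E Z_j=M$ for all $j\in J$. It follows that $T=1/M$, and $Z_j=Y_j/k$ is a Bernoulli variable of mean $1/k$. As these means are the smallest, all $k$ means equal $1/k$. The argument therefore applies to every $J$, and so $\Pp(Z_{i_0}=0)=1-1/k$, a contradiction. \qed

\section{Hypergraphs not close to the space barrier}\label{sec:nonclose}

In the non-close case, one equation in a small abelian group suffices for a perfect matching.

\begin{theorem}\label{thm:group}
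Let $\xi>0$ and $\sigma\le\delta\le1$. There is $\gamma>0$ such that the following holds for large $n$. If an $n$-balanced $k$-graph $H$ is not $\xi$-close and $\delta_\ell(H)\ge(\delta-\gamma)n^r$, then there are an abelian group $G$ with $|G|\le1/\delta$ and a labelling $\chi:V\to G$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item every element of $G$ equals $\chi(X)$ for some legal $k$-set $X$;
\item if $X$ is empty or a legal $k$-set, and $\chi(X)=\chi(V)$, then $H-X$ has a perfect matching.
\end{enumerate}
In particular $\nu(H)\ge n-1$, and $\nu(H)=n$ if $\delta>1/2$.
\end{theorem}

The proof uses the robust edge lattices of Keevash and Mycroft~\cite{KM}, reachability as in Lo and Markstr\"om~\cite{LM2}, and the lattice-based absorbing method of Han~\cite{Han}. We give the details needed here.

A \emph{connector} for two vertices $x,y$ of the same class is a $(2k-1)$-set $C$ avoiding them such that both $H[C\cup\{x\}]$ and $H[C\cup\{y\}]$ have perfect matchings.

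\begin{lemma}\label{lem:parts}
For $c,\eps\in(0,1)$ there is $\beta>0$ such that the following holds for large $n$. If $H$ is $n$-balanced and $\delta_1(H)\ge cn^{k-1}$, then all but at most $\eps n$ vertices of each class can be partitioned into parts of size at least $c\eps n/4$, so that any two vertices of a part have at least $\beta n^{2k-1}$ connectors.
\end{lemma}

\begin{proof}
It suffices to find one such part inside any $Z\subseteq V_i$ with $|Z|\ge\eps n$. We use dependent random choice. Call $(x,y)\in Z^2$ \emph{weak} if fewer than $c^2n^{k-1}/16$ sets form an edge both with $x$ and with $y$. Choose a legal $(k-1)$-set $T$ outside $V_i$ uniformly at random. Let $Y$ be the set of vertices of $Z$ that form an edge with $T$, and let $w$ count the weak pairs in $Y^2$. Then $\E|Y|^2\ge c^2|Z|^2$ and $\E w\le c^2|Z|^2/16$. So some $T$ gives $|Y|^2-8w\ge c^2|Z|^2/2$, and hence $|Y|\ge c|Z|/2$ and $w\le|Y|^2/8$.

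Let $P$ consist of the vertices of $Y$ with at most $|Y|/4$ weak partners in $Y$. Then $|P|\ge|Y|/2$. For distinct $x,y\in P$, at least $|Y|/2$ vertices $z$ are weak partners of neither. This gives $\Omega(n^{2k-1})$ choices of $z,T_1,T_2$, disjoint from each other and from $x,y$, such that $T_1$ forms edges with $x$ and $z$, and $T_2$ forms edges with $z$ and $y$. Each set $\{z\}\cup T_1\cup T_2$ is a connector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Suppose that there is a sequence of counterexamples $H$ with $n\to\infty$ and $\delta_\ell(H)\ge(\delta-o(1))n^r$. Put $c=\sigma/2$, so that $\delta_1(H)\ge cn^{k-1}$, and fix $\eps>0$ sufficiently small in terms of $k,\xi,\delta$. Apply Lemma~\ref{lem:parts}, and let $V_0$ be the set of vertices in no part.

The \emph{index vector} $\bi(S)$ of a set $S\subseteq V\setminus V_0$ lists the sizes of its intersections with the parts. After passing to a subsequence, the number of parts in each class is constant, and for each vector the number of edges with that index vector, divided by $n^k$, converges. If the limit is positive, we call the vector and its edges \emph{robust}. Only $o(n^k)$ edges of $H-V_0$ are not robust. Let $L$ be the lattice generated by the robust vectors.

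\medskip\noindent\textbf{Step 1: the group.}
Fix a robust edge $\{v_1,\ldots,v_k\}$ with $v_i\in V_i$. For $v\in V_i\setminus V_0$, let $\chi(v)$ be the coset $\bi(\{v\})-\bi(\{v_i\})+L$. For a balanced set $S\subseteq V\setminus V_0$ we then have $\chi(S)=\bi(S)+L$. In particular, robust edges have label $0$. Let $B_i$ be the set of labels in $V_i\setminus V_0$, so that $0\in B_i$. For $I\subseteq[k]$, let $B_I$ be the sumset $\sum_{i\in I}B_i$, with $B_\varnothing=\{0\}$. We claim that
\begin{equation}\label{eq:sumset}
 -B_I\subseteq B_{[k]\setminus I}\quad\text{and}\quad |B_I|\le\lfloor1/\delta\rfloor\le\ell\qquad\text{whenever }|I|=\ell.
\end{equation}
Let $b\in B_I$. There are $\Omega(n^\ell)$ legal $\ell$-sets of label $b$ in the classes indexed by $I$, so one of them lies in only $o(n^r)$ non-robust edges of $H-V_0$. At most $r\eps n^r$ of its edges meet $V_0$. Hence at least $(\delta-k\eps)n^r$ legal $r$-sets in the other classes have label $-b$. This proves the inclusion. It also gives $|B_I|\le1/(\delta-k\eps)$, and so $|B_I|\le\lfloor1/\delta\rfloor$ as $\eps$ is small. Finally, $r\ge2$ and $r\ell\ge k-1$ give
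\[
 \frac1{1-\sigma}=\Bigl(1+\frac1{k-1}\Bigr)^r>1+\frac r{k-1}\ge1+\frac1\ell.
\]
Thus $\delta\ge\sigma>1/(\ell+1)$, which proves~\eqref{eq:sumset}.

Starting from $I=\varnothing$, add an index to $I$ whenever this enlarges $B_I$. We always have $|B_I|\ge|I|+1$, so by~\eqref{eq:sumset} the process stops with $|I|<\ell$. Let $G$ be the group generated by the sets $B_j$ with $j\notin I$. The finite set $B_I$ is invariant under translation by the elements of these sets and contains $0$, so $G\subseteq B_I$. Conversely, for any $\ell$-set $I'\supseteq I$ we have $-B_I\subseteq-B_{I'}\subseteq B_{[k]\setminus I'}\subseteq G$. Hence $G=B_I=B_{[k]}$ and $|G|\le\lfloor1/\delta\rfloor\le\ell$. This proves (a).

Each $v\in V_0$ lies in at least $cn^{k-1}/2$ edges with no other vertex in $V_0$. By the pigeonhole principle, we can define $\chi(v)\in G$ so that at least $cn^{k-1}/(2\ell)$ of these edges have label $0$. It remains to prove (b). Fix $X$ as in (b); all estimates below are uniform in $X$. We shall twice use the fact that any sequence of $|G|$ elements of $G$ has a nonempty subsequence with sum $0$.

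\medskip\noindent\textbf{Step 2: absorbers.}
A \emph{piece} is a nonempty balanced set $S\subseteq V\setminus V_0$ with $|S|\le k\ell$ and $\chi(S)=0$. An \emph{absorber} for $S$ is a set $A$ disjoint from $S$ such that both $H[A]$ and $H[A\cup S]$ have perfect matchings.

Since $\bi(S)\in L$, there is an identity $\bi(S)+\sum_a\mathbf x_a=\sum_b\mathbf y_b$ in which all $\mathbf x_a$ and $\mathbf y_b$ are robust vectors. Fix one identity for each of the finitely many values of $\bi(S)$. Choose matchings $M^-$ and $M^+$, disjoint from each other and from $S$, whose edges have index vectors $\mathbf x_a$ and $\mathbf y_b$ respectively. By the identity, we can pair the vertices $x\in S\cup V(M^-)$ bijectively with vertices $y\in V(M^+)$ of the same part. Choose disjoint connectors $C_{xy}$ for these pairs, using new vertices. Let $A$ be the union of $V(M^-)$, $V(M^+)$ and the connectors. Then $A$ is an absorber: $M^-$ and the sets $C_{xy}\cup\{y\}$ partition $A$, while $M^+$ and the sets $C_{xy}\cup\{x\}$ partition $A\cup S$.

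There are $\Omega(n^k)$ choices for each edge and $\Omega(n^{2k-1})$ for each connector, and we may enlarge $A$ by further disjoint edges. So there are constants $h$ and $\alpha>0$ such that, for every piece $S$, a uniformly random $h$-subset of $V$ is an absorber for $S$ with probability at least $\alpha$.

Let $\lambda=\min\{\eps/h,\alpha/(20h^2)\}$, and choose $\lfloor\lambda n\rfloor$ random $h$-sets independently. By Chernoff's bound, with high probability every piece has at least $\alpha\lambda n/2$ absorbers among them. By Markov's inequality, with probability at least $1/2$ at most $2\lambda^2h^2n$ pairs of them intersect. Fix an outcome with both properties. Discard the sets in intersecting pairs, the sets without a perfect matching, and the at most $k$ remaining sets that meet $X$. Then keep a maximal subfamily with total label $0$, which discards fewer than $|G|$ further sets. We obtain a family $\mathcal A$ of disjoint sets containing at least $\alpha\lambda n/4$ absorbers for every piece. Its union $A^*$ satisfies $|A^*|\le\eps n$ and $\chi(A^*)=0$.

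\medskip\noindent\textbf{Step 3: the matching.}
Greedily cover $V_0\setminus(A^*\cup X)$ by a matching $M_1$ of edges of label $0$, each avoiding $A^*\cup X$ and having exactly one vertex in $V_0$. This is possible because at most $2k^2\eps n$ vertices are ever in use, and $2k^2\eps<c/(2\ell)$.

The $k$-graph $H'=H-(X\cup A^*\cup V(M_1))$ is $n'$-balanced for some $n'\ge(1-2k\eps)n$. It is not $(\xi/2)$-close, and $\delta_\ell(H')\ge(\sigma-3k^2\eps)(n')^r$. It avoids $V_0$, so all but $o(n^k)$ of its edges are robust. Theorem~\ref{thm:almost}, in which $\eta$ may be arbitrarily small, gives a matching $M_2$ of robust edges covering all of $H'$ except for a balanced set $R$ of size $o(n)$.

We have $\chi(R)=\chi(V)-\chi(X)=0$. Partition $R$ into legal $k$-sets, and repeatedly remove a nonempty collection of at most $|G|$ of them with total label $0$. This partitions $R$ into $o(n)$ pieces. Assign distinct absorbers in $\mathcal A$ to these pieces. We obtain a perfect matching of $H[A^*\cup R]$, and adding $M_1\cup M_2$ gives one of $H-X$. So (b) holds, contrary to the choice of $H$.
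\end{proof}

\section{Hypergraphs close to the space barrier}\label{sec:close}

We now describe the $k$-graphs that are at least as good as $H_k(n;m)$. For $\ell=1$ and $n\ge k^7m$, a description of this kind was given by Lo and Markstr\"om~\cite{LM}.

\begin{theorem}\label{thm:structure}
Let $n$ be sufficiently large. Suppose that $0\le m\le n-2$, or that $m=n-1$ and $\sigma>1/2$. Let $H$ be an $n$-balanced $k$-graph with $\nu(H)\le m$ and $\delta_\ell(H)\ge\delta_\ell(H_k(n;m))$. Then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $s\le\ell$, and $\nu(H-Q)\le s$ for some set $Q$ with $q$ vertices in each class.
\item $s\ge\ell$, and all edges meet an $m$-set $W$ with at most $q+1$ vertices in each class.
\end{enumerate}
\end{theorem}

We use a weak form of a theorem of Daykin and H\"aggkvist~\cite{DH}.

\begin{lemma}\label{lem:dense}
Let $w\ge4k$. If every vertex of a $w$-balanced $k$-graph lies in at most $w^{k-1}/(k4^k)$ non-edges, then there is a perfect matching.
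\end{lemma}

\begin{proof}
Suppose that a maximum matching $M$ misses a legal $k$-set $e_0$. The uncovered vertices span no edge, so $|M|\ge w/2$. Hence there are at least $(w/4)^{k-1}$ sequences $e_1,\ldots,e_{k-1}$ of distinct edges of $M$. For $a\in\mathbb Z_k$, let $g_a$ be the legal $k$-set that takes its vertex in $V_i$ from $e_{a+i}$, with indices modulo $k$. The set $g_a$ contains a fixed vertex of $e_0$ and determines the sequence. So at most $w^{k-1}/4^k$ sequences make some $g_a$ a non-edge. Any other sequence lets us replace $k-1$ edges of $M$ by $k$ edges, a contradiction.
\end{proof}

\noindent\textbf{Proof outline.}
We first apply Theorem~\ref{thm:group} to an extension of $H$ to find a large sparse set. We then let $W$ consist of the vertices with many edges into this set, and prove that $|W|+\nu(H-W)\le m$. A degree count finally determines how $W$ is distributed among the classes.

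\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Suppose that there is a sequence of counterexamples with $n\to\infty$. We may assume that $m/n\to x\in[0,1]$. Fix $\theta>0$ sufficiently small in terms of $k$ and, if $x>0$, of $x$. Put $s'=\max\{0,s-\ell\}$, and note that $u\ge2n/3$. By the degree hypothesis, the number of non-edges containing any legal $\ell$-set is at most
\begin{equation}\label{eq:nondeg}
 u^{r-s'}(u-1)^{s'}=u^r-s'u^{r-1}+O(n^{r-2}),
\end{equation}
and in particular at most $u^r$.

\medskip\noindent\textbf{Step 1: a sparse set.}
Let $z=\max\{0,\lfloor(n-m-2)/(k-1)\rfloor\}$ and $N=n+z$. Then $(1-1/k)N=u+O(1)$, so $\delta_\ell(H^{+z})\ge N^r-u^r=(\sigma-o(1))N^r$. Also $\nu(H^{+z})\le m+kz$, which is at most $N-2$ if $m\le n-2$ and equals $N-1$ otherwise. By Theorem~\ref{thm:group} with $\delta=\sigma$, the $k$-graph $H^{+z}$ is $o(1)$-close. The sets that witness this contain only $o(n)$ new vertices, since each new vertex in them lies in $\Omega(n^{k-1})$ of the edges they span. After changing $o(n)$ vertices, we obtain $U^0\subseteq V(H)$ with exactly $u$ vertices in each class and $e(H[U^0])=o(n^k)$. Put $W^0=V(H)\setminus U^0$.

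Every legal $\ell$-set $S$ extends in exactly $u^r$ ways to a legal $k$-set $e$ with $e\setminus S\subseteq U^0$. Therefore
\begin{equation}\label{eq:trade}
 \#\{\text{non-edges }e\supseteq S: e\setminus S\not\subseteq U^0\}
 \le\#\{\text{edges }e\supseteq S: e\setminus S\subseteq U^0\}.
\end{equation}
For a vertex $v$, let $d^0(v)$ count the edges $e\ni v$ with $e\setminus\{v\}\subseteq U^0$. For $i=0,1$, let $c_i(v)$ count the non-edges $e\ni v$ such that $e\setminus\{v\}$ has exactly $i$ vertices in $W^0$. Summing~\eqref{eq:trade} over all $S\ni v$ with $S\setminus\{v\}\subseteq U^0$ gives
\begin{equation}\label{eq:c1}
 c_1(v)\le2^kd^0(v).
\end{equation}
Now sum~\eqref{eq:trade} over all $S\subseteq U^0$. As $\ell\le k-2$, this shows that only $o(n^k)$ non-edges have one or two vertices in $W^0$. Call a vertex $v$ \emph{good} if $v\in W^0$ and $c_0(v)+c_1(v)\le\theta n^{k-1}$. All but $o(n)$ vertices of $W^0$ are then good. Define
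\[
 W:=\{v\in V(H):d^0(v)\ge\theta n^{k-1}\}.
\]
Good vertices lie in $W$, since $d^0(v)+c_0(v)=u^{k-1}$. Also $|W\cap U^0|=o(n)$, since $U^0$ spans $o(n^k)$ edges. Hence $|W\triangle W^0|=o(n)$.

\medskip\noindent\textbf{Step 2: $|W|+\nu(H-W)\le m$.}
Suppose not. If $|W|\le m+1$, put $W'=W$ and take a matching $M_0$ of size $m+1-|W|$ in $H-W$. If $|W|>m+1$, put $M_0=\varnothing$ and take $W'\subseteq W$ of size $m+1$. In the latter case $|W\setminus W'|=o(n)$, so when $x>0$ we may arrange that all vertices of $W\setminus W'$ are good. In both cases
\[
 |M_0|+|W'|=m+1,\qquad |M_0|=o(n),\qquad |W'\triangle W^0|=o(n).
\]
It suffices to extend $M_0$ to a matching that covers $W'$, using edges with exactly one vertex in $W'$, as this contradicts $\nu(H)\le m$.

Each vertex of $W'$ lies in at least $(\theta-o(1))n^{k-1}$ such edges, so any $o(n)$ prescribed vertices of $W'$ can be covered greedily. This settles the case $x=0$. If $x>0$, cover in this way the vertices of $W'$ that are not good, obtaining $M_1\supseteq M_0$. Let $Y_j$ be the uncovered part of $W'\cap V_j$, and put $w_j=|Y_j|=(x/k+o(1))n$. We have $|M_1|+\sum_jw_j=m+1\le n$. Hence $V_i\setminus W'$ has $n-|M_1|-w_i\ge\sum_{j\ne i}w_j$ uncovered vertices. Among them, choose disjoint sets $U_{ij}$ of size $w_j$ for $j\ne i$.

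For each $j$, consider the $w_j$-balanced $k$-graph induced by $Y_j$ and the sets $U_{ij}$ with $i\ne j$. A vertex $v\in Y_j$ is good and lies in at most $c_0(v)+o(n^{k-1})$ of its non-edges. A vertex $v\in U_{ij}$ lies in at most $c_1(v)+o(n^{k-1})$ of its non-edges. Such a vertex is good or lies outside $W$, so $c_1(v)\le2^k\theta n^{k-1}$, by~\eqref{eq:c1} in the second case. As $\theta$ is small in terms of $x$ and $k$, Lemma~\ref{lem:dense} gives a perfect matching in each of these $k$-graphs. Together they extend $M_1$ as required.

\medskip\noindent\textbf{Step 3: the distribution of $W$.}
Put $t=m-|W|$ and $a_i=|W\cap V_i|$, and order the classes so that $a_1\le\cdots\le a_k$. We claim that
\begin{equation}\label{eq:smallest}
 a_1+\cdots+a_r\ge rq+s'.
\end{equation}
Write $b_i=q-a_i=o(n)$, $b=b_1+\cdots+b_r$ and $\Delta=b+s'$, and suppose that $\Delta\ge1$. The $b_i$ are nonincreasing with sum $t-s$. So $t-s\le kb/r$, which gives $t\le2k\Delta$. Moreover $-s\le t-s\le b+\ell b_r$, which gives $b_r\ge-k\Delta$. Since $b_1\le b-(r-1)b_r$, we get $|b_i|\le k^2\Delta$ for all $i\le r$. As also $b_i=o(n)$, it follows that
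\begin{equation}\label{eq:product}
 \prod_{i\le r}(n-a_i)=\prod_{i\le r}(u+b_i)=u^r+bu^{r-1}+o(\Delta n^{r-1}).
\end{equation}

Every vertex of $H-W$ has degree at most $2\theta n^{k-1}$ in $H-W$, and $\nu(H-W)\le t$ by Step~2. The vertices of a maximal matching meet every edge, so $e(H-W)\le2k\theta tn^{k-1}$. There are at least $(n/2)^\ell$ legal $\ell$-sets in $(V_{r+1}\cup\cdots\cup V_k)\setminus W$. One of them therefore has degree at most $2^kk\theta tn^{r-1}$ in $H-W$, and so lies in at least
\[
 \prod_{i\le r}(n-a_i)-2^{k+1}k^2\theta\Delta n^{r-1}
\]
non-edges. Comparing with~\eqref{eq:nondeg} and using~\eqref{eq:product}, we obtain $\Delta u^{r-1}\le(2^{k+1}k^2\theta+o(1))\Delta n^{r-1}$. This is false for small $\theta$, so~\eqref{eq:smallest} holds.

If $a_r\le q$, then~\eqref{eq:smallest} forces $s'=0$ and $a_1=q$. Choose $Q\subseteq W$ with $q$ vertices in each class. Then $\nu(H-Q)\le|W\setminus Q|+t=s$, so (a) holds. If $a_r\ge q+1$, then
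\[
 m\ge|W|\ge rq+s'+\ell(q+1)=kq+\max\{s,\ell\}\ge m.
\]
Equality gives $s\ge\ell$, $a_k=q+1$ and $t=0$, so (b) holds. Either case contradicts the choice of $H$.
\end{proof}

\section{Hypergraphs with bounded matching number}\label{sec:bounded}

Let $0\le s<k$. An \emph{$s$-kernel} is a family $\cK$ of at most $k^{3k}$ nonempty legal sets, no $s+1$ of which are pairwise disjoint. Up to renaming vertices within classes, there are finitely many $s$-kernels. For an $r$-set $J\subseteq[k]$, let $\cK_J$ consist of the members that lie in $\bigcup_{j\in J}V_j$, and put
\[
 P_{\cK,J}(u):=\sum_{\mathcal A}(-1)^{|\mathcal A|+1}u^{r-|\bigcup\mathcal A|},
\]
where the sum is over nonempty subfamilies $\mathcal A\subseteq\cK_J$ with legal union. By inclusion--exclusion, when the classes have size $u$, this counts the legal $r$-sets in $\bigcup_{j\in J}V_j$ that contain a member of $\cK$. Ordering polynomials by their values at large $u$, we define
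\begin{equation}\label{eq:phi}
 \phi_s:=\max_{\cK\text{ an $s$-kernel}}\ \min_{J\in\binom{[k]}r}P_{\cK,J}.
\end{equation}

\begin{lemma}\label{lem:kernel}
For all sufficiently large $u$ we have $f(u,s)=\phi_s(u)$.
\end{lemma}

\begin{proof}
For an $s$-kernel $\cK$, let $F_\cK$ be the $u$-balanced $k$-graph of all legal $k$-sets that contain a member of $\cK$. Then $\nu(F_\cK)\le s$. A legal $\ell$-set in the classes outside $J$ has degree at least $P_{\cK,J}(u)$, with equality if it avoids $\bigcup\cK$. Hence $\delta_\ell(F_\cK)=\min_JP_{\cK,J}(u)$.

It remains to show that every $F$ with $\nu(F)\le s$ lies in some $F_\cK$. Extend $E(F)$ to a maximal family $\mathcal F$ of nonempty legal sets without $s+1$ disjoint members, and let $\cK$ consist of its minimal members. Suppose that $\cK$ contains a sunflower with $sk+2$ petals. Its core $C$ is nonempty. Any $s$ disjoint members of $\mathcal F$ that avoid $C$ also avoid some member of the sunflower, which is impossible. So $C\in\mathcal F$ by maximality, contradicting the minimality of the members of $\cK$. The sunflower lemma~\cite{ER} now gives $|\cK|\le\sum_{j=1}^kj!(sk+1)^j\le k^{3k}$.
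\end{proof}

For $\ell=2$ we use a classification from~\cite{FW}. Let $\mathcal L$ be the Fano plane, and let
\[
 \cT_0=\{123,124,345,346,156,256,135,245,146,236\}.
\]
Both families are intersecting. In both, every pair of points lies in an edge and is disjoint from exactly two edges.

\begin{lemma}[Frankl and Wang {\cite[Section~3]{FW}}]\label{lem:fw}
Let $\cT$ be an intersecting $3$-graph with $|\cT-X|\ge2$ for every $2$-set $X$. Then $\cT$ is isomorphic to $\mathcal L$ or $\cT_0$, and every set that meets all edges of $\cT$ contains an edge of $\cT$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
Let $\cK$ attain the maximum in~\eqref{eq:phi}. We may assume that no member contains another. We use two observations. First, for every set $X$ of at most $\ell$ vertices there is a $J$ with $\cK_J\subseteq\cK-X$. Second, if all members of $\cK_J$ have size at least $j$, then $P_{\cK,J}$ has degree at most $r-j$, and the coefficient of $u^{r-j}$ is the number of members of size $j$.

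\smallskip
(i) Put $j=\lfloor\ell/s\rfloor+1$. Let $X$ be the union of a maximal disjoint collection of members of size less than $j$. Then $|X|\le s(j-1)\le\ell$, and all members of $\cK-X$ have size at least $j$. So $\phi_s$ has degree at most $r-j$.

For the lower bound, note that $j(s+1)-1\le\ell+s+\ell/s\le2\ell+1\le k$. Thus there is a legal set of size $j(s+1)-1$, and its $j$-subsets form an $s$-kernel. Since $js\ge\ell+1$, at least $j$ of its vertices remain after any $\ell$ classes are deleted. Hence $\phi_s\ge u^{r-j}$.

\smallskip
(ii) For $1\le i\le r$ put
\[
 \psi_i(u):=u^r-u^{r-i}(u-1)^{i-1}(u-1+i).
\]
This counts the legal $r$-sets in $r$ given classes that contain at least two vertices of a fixed legal $i$-set in those classes. In particular, $\psi_i$ increases with $i$. We have $2\le p\le r$, and the pairs in a legal $(2s+1)$-set form an $s$-kernel which shows that $\phi_s\ge\psi_p$.

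For the upper bound, let $\Gamma$ be the graph formed by the $2$-element members of $\cK$. By the Gallai--Edmonds theorem (see~\cite[Section~2.2]{Diestel}), there is $A_0\subseteq V(\Gamma)$ such that every component $C_i$ of $\Gamma-A_0$ is factor-critical and $\nu(\Gamma)=|A_0|+\sum_ic_i$, where $|C_i|=2c_i+1$. Here \emph{factor-critical} means that deleting any one vertex leaves a graph with a perfect matching. Let $A$ consist of $A_0$ and the vertices that form singleton members of $\cK$. These singletons avoid $\Gamma$, so $|A|+\sum_ic_i\le s$.

Starting from $X=A$, add vertices of the $C_i$ to $X$, always leaving at least one vertex of each $C_i$ outside $X$. Stop when $|X|=\ell$ or no further vertex can be added. Write $|C_i\setminus X|=y_i+1$. Then
\[
 \sum_iy_i=\max\Bigl\{0,\ 2\sum_ic_i-\ell+|A|\Bigr\}\le\max\{0,\ p-1-|A|\}.
\]
So $\cK-X$ has no singleton and at most $\sum_i\binom{y_i+1}2\le\binom p2$ pairs. On the other hand, $\phi_s\ge\psi_p$ and $\psi_p$ has leading term $\binom p2u^{r-2}$, so $\cK-X$ has at least $\binom p2$ pairs. Equality forces $A=\varnothing$ and $\sum_ic_i=s$. It also forces one of the sets $C_i\setminus X$, say $C$, to be a $p$-clique of $\Gamma$, and all the others to be single vertices. Being a clique, $C$ is legal.

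By factor-criticality, a set with at most one vertex in each $C_i$ avoids some matching of size $s$ in $\Gamma$, and so is not in $\cK$. Thus every member of $\cK-X$ has two vertices in $C$, which gives $\phi_s\le\psi_p$.

\smallskip
(iii) Place the points of $\cT_0$, or of $\mathcal L$ if $k\ge7$, in distinct classes. The two edges that avoid a given pair cover four points in $\cT_0$ and five points in $\mathcal L$. So the minimum in~\eqref{eq:phi} is $2u^{r-3}-u^{r-4}$ for $\cT_0$, and $2u^{r-3}-u^{r-5}$ for $\mathcal L$.

The optimal kernel $\cK$ is intersecting. It has no member $X$ of size at most $2$, as otherwise $\cK-X=\varnothing$. By the lower bound just obtained, every $2$-set avoids at least two triples of $\cK$. By Lemma~\ref{lem:fw}, the triples form a copy of $\cT_0$ or $\mathcal L$, and $\cK$ has no other member. Any two points of this copy lie in a common member, and hence in distinct classes. So $\cK$ is one of the two kernels above, and $\mathcal L$ requires $k\ge7$.

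\smallskip
(iv) As in (iii), all members of $\cK$ have size at least $\ell+1$. Those of size $\ell+1$ form an intersecting family, so the coefficient of $u^{r-\ell-1}$ in $\phi_1$ is at most $\mu_\ell$. When $k$ is large, a family that attains $\mu_\ell$, with its vertices placed in distinct classes, is a $1$-kernel and gives equality.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:all}}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The lower bounds follow from $H'_k(n;m)$, and from~\eqref{eq:ext} and Lemma~\ref{lem:kernel}. For the upper bounds, let $H$ attain $f(n,m)$. Then Theorem~\ref{thm:structure} applies to $H$.

In case (a) we have $s\le\ell$ and $H\subseteq(H-Q)^{+q}$. So $\delta_\ell(H)\le n^r-u^r+\phi_s(u)$.

In case (b) we have $s\ge\ell$, and $H$ lies in a space barrier with $a_1\le\cdots\le a_k\le q+1$. Since $\sum_ia_i=qk+s$, the last $\ell$ entries equal $q+1$. If two entries satisfy $0<a_i\le a_j<q+1$, then replacing them by $a_i-1$ and $a_j+1$ decreases the product $(n-a_1)\cdots(n-a_r)$. Repeating this operation leads to $H'_k(n;m)$. So $\delta_\ell(H)\le d(n,m)$.
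\end{proof}

\begin{lemma}\label{lem:parity}
For $n\ge2$, the largest minimum $\ell$-degree of a parity barrier is $\lfloor n^r/2\rfloor$.
\end{lemma}

\begin{proof}
Suppose that some class has vertices both inside and outside $D$. Then two legal $\ell$-sets in the same classes meet $D$ with different parities, and their degrees sum to $n^r$. If there is no such class, then all legal $k$-sets meet $D$ with the same parity. That parity is odd because $|D|$ is odd, so there are no edges. This proves the upper bound.

For the lower bound, take $|D\cap V_i|=\lfloor n/2\rfloor$ for $i<k$, and choose $|D\cap V_k|\in\{\lfloor n/2\rfloor,\lfloor n/2\rfloor+1\}$ so that $|D|$ is odd. A legal $\ell$-set in the classes outside $J$ has degree
\[
 \frac12\Bigl(n^r\pm\prod_{j\in J}\bigl(n-2|D\cap V_j|\bigr)\Bigr).
\]
The product is $\pm1$ when $n$ is odd. It is $0$ when $n$ is even, because $r\ge2$.
\end{proof}

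\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\sigma<1/2$. Lemma~\ref{lem:parity} gives the lower bound. Let $\delta_\ell(H)>\lfloor n^r/2\rfloor$. By averaging, a $\xi$-close $k$-graph has minimum $\ell$-degree at most $(\sigma+O(\xi))n^r$, so $H$ is not $\xi$-close for some $\xi=\xi(k)>0$. Apply Theorem~\ref{thm:group} with $\delta=1/2$. If $\chi(V)=0$, then $H$ has a perfect matching. Otherwise $G=\mathbb Z_2$ and $D=\chi^{-1}(1)$ has odd size. By Lemma~\ref{lem:parity}, $H$ is not contained in the parity barrier defined by $D$, so some edge $e$ has $\chi(e)=1=\chi(V)$. Then $H-e$ has a perfect matching, and so does $H$.

Now suppose that $\sigma>1/2$, so that $r\ge\ell+1$. For $s\ne\ell$, the result follows from Theorem~\ref{thm:all} and~\eqref{eq:d}. For $s=\ell$, Theorem~\ref{thm:phi}(ii) gives
\[
 n^r-u^r+\phi_\ell(u)=n^r-u^r+\psi_{\ell+1}(u)\le n^r-u^r+\psi_r(u)=d(n,n-1),
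\]
so the maximum in Theorem~\ref{thm:all} equals $d(n,n-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:barriers}]
If $\sigma<1/2$, then a parity barrier is extremal. Let $\sigma>1/2$. Then $H_k(n;n-1)$ is extremal for $s=0$, and $H'_k(n;n-1)$ is extremal for $s\ge\ell$.

Let $1\le s<\ell$. Theorems~\ref{thm:main} and~\ref{thm:phi}(i) give $m'_\ell(k,n)-1>n^r-u^r>n^r/2$, so no parity barrier is extremal. Suppose that a space barrier $H$, defined by a set $W$, is extremal. Then Theorem~\ref{thm:structure}(a) holds for it. Since $u$ is large, $\nu(H-Q)\le s$ implies $|W\setminus Q|\le s<\ell$. Hence $\delta_\ell(H-Q)=0$ and $\delta_\ell(H)\le n^r-u^r$, a contradiction.
\end{proof}

\begingroup
\raggedright
\begin{thebibliography}{99}

\bibitem{AGS} R.~Aharoni, A.~Georgakopoulos and P.~Spr\"ussel, Perfect matchings in $r$-partite $r$-graphs, \emph{European J. Combin.} 30 (2009), 39--42.

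\bibitem{Alon} N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski and B.~Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.

\bibitem{CLZ} M.~Cao, H.~Liu and H.~Zhang, A near-optimal linear range for the Erd\H{o}s matching conjecture, arXiv:2608.19118.

\bibitem{Chung} F.~R.~K.~Chung, Regularity lemmas for hypergraphs and quasi-randomness, \emph{Random Structures Algorithms} 2 (1991), 241--252.

\bibitem{DH} D.~E.~Daykin and R.~H\"aggkvist, Degrees giving independent edges in a hypergraph, \emph{Bull. Austral. Math. Soc.} 23 (1981), 103--109.

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{FW} P.~Frankl and J.~Wang, Best possible bounds on the double-diversity of intersecting hypergraphs, arXiv:2212.11650.

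\bibitem{HPS} H.~H\`an, Y.~Person and M.~Schacht, On perfect matchings in uniform hypergraphs with large minimum vertex degree, \emph{SIAM J. Discrete Math.} 23 (2009), 732--748.

\bibitem{Han} J.~Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, arXiv:1409.5931.

\bibitem{HLWY1} J.~Han, H.~Lu, B.~Wang and F.~Yuan, Exact minimum $d$-degree thresholds for hypergraph perfect matchings, arXiv:2608.21347.

\bibitem{HLWY} J.~Han, H.~Lu, B.~Wang and F.~Yuan, Perfect matching in $k$-partite $k$-uniform hypergraphs, arXiv:2609.37290.

\bibitem{HZZ} J.~Han, C.~Zang and Y.~Zhao, Matchings in $k$-partite $k$-uniform hypergraphs, arXiv:1611.00290.

\bibitem{KM} P.~Keevash and R.~Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015).

\bibitem{LM} A.~Lo and K.~Markstr\"om, Perfect matchings in $3$-partite $3$-uniform hypergraphs, \emph{J. Combin. Theory Ser. A} 127 (2014), 22--57.

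\bibitem{LM2} A.~Lo and K.~Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} 31 (2015), 679--712.

\bibitem{LWYu} H.~Lu, Y.~Wang and X.~Yu, Minimum co-degree condition for perfect matchings in $k$-partite $k$-graphs, arXiv:1711.08185.

\bibitem{LWY} H.~Lu, Y.~Wang and F.~Yuan, Perfect matching in $4$-partite $4$-uniform hypergraphs, arXiv:2607.15671.

\bibitem{MS} A.~Milojevi\'c and B.~Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.

\bibitem{Pik} O.~Pikhurko, Perfect matchings and $K_4^3$-tilings in hypergraphs of large codegree, \emph{Graphs Combin.} 24 (2008), 391--404.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A} 116 (2009), 613--636.

\bibitem{TZ} A.~Treglown and Y.~Zhao, Exact minimum degree thresholds for perfect matchings in uniform hypergraphs II, \emph{J. Combin. Theory Ser. A} 120 (2013), 1463--1482.

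\end{thebibliography}
\endgroup

\end{document}
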